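\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\hfill $\Box$}
\newenvironment{separation}
{\par\medskip\noindent\rule{\columnwidth}{0.3mm}\par\noindent}
{\par\noindent\rule{\columnwidth}{0.3mm}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Satisficing Paths and Regret Testing\\ in Games with Any Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many learning rules for games follow one principle: a player keeps its strategy while its regret is below a tolerance, and searches at random otherwise. Foster and Young \cite{FY06} showed that the basic payoff-based rule of this kind, regret testing, learns approximate Nash equilibria in two-player games. Later work reached more players by assuming generic payoffs, by assuming symmetry, or by setting the tolerance to zero. We remove these restrictions. We prove that {\it (i) for every $\epsilon\ge0$, from every profile of an $n$-player finite, concave or discounted stochastic game, an $\epsilon$-equilibrium can be reached in fewer than $2^n$ moves in which no $\epsilon$-satisfied player changes its strategy, and (ii) regret testing, without any modification, learns approximate equilibria in every finite game, with parameters that do not depend on the payoffs}. The proofs start from an idea that Chaporkar and Proutiere \cite{CP13} used for wireless scheduling: unsatisfied agents can disturb the satisfied ones until these are free to move as well. We combine it with a fixed-point argument that keeps the disturbing players unsatisfied. We first treat players who know their regrets, and then players who estimate them.
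\end{abstract}

\section{Introduction}

A player who learns in a game seldom knows the payoffs of the others, and may not even know that they exist. A simple way to learn under these conditions is to {\it satisfice}. The player keeps its mixed strategy as long as no other strategy seems better by more than some tolerance, and draws a new one at random otherwise. The rest points of such a rule are the approximate Nash equilibria. Whether it gets there is much less clear, because a satisfied player does not move, and its strategy may belong to no equilibrium. Foster and Young \cite{FY06} introduced the basic payoff-based rule of this kind, {\it regret testing}. They proved that in every two-player game it ends up spending most of its time at approximate equilibria.

For three or more players, the results obtained since then are partial. Germano and Lugosi \cite{GL07} proved convergence for a modified rule in generic games. Yongacoglu, Arslan and Y\"uksel \cite{YAY23} isolated the underlying question, which is whether an equilibrium can be reached at all without moving a satisfied player. They answered it for two-player and for symmetric stochastic games. With Pavel \cite{YAPY24}, they answered it for all finite games when the tolerance is zero, and left the case of a positive tolerance open. That case is the one needed for learning, since a player who estimates its regret cannot test whether it is exactly zero. This paper is therefore about the following question:

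\medskip
{\it Does satisficing with a positive tolerance lead to equilibrium in every game, whatever the number of players?}
\medskip

The words {\it lead to} have two readings. (i) Reachability: the players know their regrets, and we ask for one sequence of moves that ends at an $\epsilon$-equilibrium and never moves a player whose regret is at most $\epsilon$. (ii) Convergence: the players run regret testing, each of them seeing only its own payoffs, and we ask that at all late times they play an $\epsilon$-equilibrium with probability at least $1-\epsilon$.

We show that the answer is yes under both readings. Our starting point is the analysis of distributed scheduling in \cite{CP13}. There, unsatisfied transmitters jam the channel until the satisfied ones are also willing to move, and then all of them jump to a solution. In a general game this growth of the unsatisfied set can stall. We replace it by {\it level jamming}: all the players who have left their initial strategies hold their regrets at one common level above the tolerance, so that they keep the right to move while this level is lowered. Brouwer's theorem shows that the level can be lowered all the way. The same argument produces paths with a gap between the regrets of the movers and the regrets at the endpoint, and this gap is what makes regret testing converge.

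The remaining sections are arranged as follows:\\
(i) Section 2 reviews earlier work and states what we borrow from it.\\
(ii) Sections 3 and 4 describe the games we consider and introduce level jamming.\\
(iii) Section 5 establishes reachability.\\
(iv) Section 6 establishes the convergence of regret testing.

\section{Related work}

Hart and Mas-Colell \cite{HM03} showed that a natural class of deterministic uncoupled dynamics cannot converge to Nash equilibrium in all games. Random search avoids this obstruction when players observe each other's actions \cite{FY03,HM06}. Among rules that use own payoffs only, regret testing was analysed for two players in \cite{FY06}, with bounds on the tolerances that depend on the game. The variant of \cite{GL07} adds spontaneous redraws and covers almost all $n$-player games. Other payoff-based rules reach pure equilibria in weakly acyclic games \cite{MYAS09}, or in interdependent games by means of internal moods \cite{Y09}. Babichenko \cite{B12} studies the limits of such rules, Shah and Marden \cite{SM26} study their fragility when one player deviates, and \cite{M26} is a recent survey of learning in games. We know of no earlier result on the rule of \cite{FY06} itself that covers all games with three or more players.

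Satisficing paths were defined in \cite{YAY23}. Their existence at zero tolerance is due to \cite{YAPY24} for finite games, and Fu et al.\ \cite{Fu25} treat Markov games with exact best responses. We therefore do not claim the case $\epsilon=0$ of Theorem \ref{th:path} as new for these two classes. The proof in \cite{YAPY24}, like those in \cite{CP13}, enlarges the set of unsatisfied players as far as possible and then makes a single jump. Section 4.1 shows why this fails for $\epsilon>0$.

The idea of using unsatisfied agents to free the satisfied ones is taken from \cite{CP13}. Following a family of fixed points along which the set of active coordinates changes is in the tradition of Lemke and Howson \cite{LH64} and of Harsanyi's tracing procedure \cite{H75}. The last step in the proof of Lemma \ref{lem:key} is the known way of deriving Browder's parametrized fixed-point theorem \cite{Br60} from Brouwer's; see \cite{SS23}. Comparing exponential rates of entry and exit, as we do in Section 6, is standard in the theory of stochastic stability \cite{Y93}.

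\section{Models and Preliminaries}

\subsection{Games and regrets}

There are $n$ players. Player $i$ chooses a strategy in a nonempty compact convex subset $X_i$ of a Euclidean space, and $X=\prod_iX_i$ is the set of profiles. Each player has a continuous {\it regret} function $r_i:X\to[0,\infty)$. At a profile $z$, player $i$ is {\it $\epsilon$-satisfied} if $r_i(z)\le\epsilon$. The profile is an {\it $\epsilon$-equilibrium} if all players are $\epsilon$-satisfied.

\medskip
\noindent
{\bf Notation.} We write $z_{-i}$ for the strategies of the players other than $i$, and $X_{-i}=\prod_{j\ne i}X_j$. For a finite set $A$, $\Delta(A)$ is the set of probability distributions on $A$.

\medskip
The only structure we need is a continuous approximate best response. For $\theta>0$, consider the following assumption.
\begin{itemize}
\item[(A$_\theta$)] For every $i$, there is a continuous map $b_i:X_{-i}\to X_i$ such that $r_i(b_i(z_{-i}),z_{-i})<\theta$ for all $z_{-i}$.
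\end{itemize}
We have three classes of games in mind.

{\it Finite games.} Player $i$ has a finite action set $A_i$ and a payoff function $u_i$, extended multilinearly to mixed strategies. Here $X_i=\Delta(A_i)$ and $r_i(z)=\max_{y\in X_i}u_i(y,z_{-i})-u_i(z)$.

{\it Concave games.} The sets $X_i$ are arbitrary, $u_i$ is continuous on $X$ and concave in $z_i$, and $r_i$ is given by the same formula.

{\it Stochastic games.} There are finitely many states and actions, and player $i$ has a discount factor $\beta_i\in[0,1)$. The set $X_i$ consists of its stationary randomized policies. If $V_i(\sigma;z)$ is its expected discounted payoff from state $\sigma$, then $r_i(z)=\max_\sigma\max_{y\in X_i}[V_i(\sigma;y,z_{-i})-V_i(\sigma;z)]$.

\begin{lemma}\label{lem:classes}
In these three classes, the regrets are continuous and (A$_\theta$) holds for every $\theta>0$.
\end{lemma}

The proofs of this lemma and of all later statements are collected in the appendix.

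\subsection{Satisficing paths}

A {\it path} with $\ell$ moves is a sequence of profiles $y^0,\ldots,y^\ell$. Player $i$ is a {\it mover} at $y^l$ if $y_i^{l+1}\ne y_i^l$. Following \cite{YAY23}, the path is {\it $\epsilon$-satisficing} if every mover at $y^l$ has $r_i(y^l)>\epsilon$, for all $l<\ell$. Unsatisfied players may move anywhere, or stay where they are. In particular, they need not improve their payoffs.

\section{Level Jamming}

This section explains how the unsatisfied players should use their freedom.

\subsection{Jamming and its limit}

In \cite{CP13}, a transmitter that misses its target rate may redraw its power allocation. Convergence is proved by exhibiting a sequence of redraws of positive probability. The unsatisfied transmitters use full power, which does not help them but disturbs the others. Once everybody is free to move, they all select a feasible allocation. Assumptions on the interference ensure that the disturbance reaches everyone, and an extra state variable lets a satisfied transmitter keep exploring.

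Neither device is available to us, and the unsatisfied set cannot always be grown until one jump suffices. Take three players with actions $a_i\in\{0,1\}$ and payoffs $u_1=a_1(1-a_2)/2$, $u_2=a_2$, $u_3=a_2a_3/2$. If $z_i$ is the probability of action 1, then
$$
r_1=(1-z_1)(1-z_2)/2,\qquad r_2=1-z_2,\qquad r_3=z_2(1-z_3)/2 .
$$
Let $\epsilon=1/4$. Player 1 can be unsatisfied only if $z_2<1/2$, and player 3 only if $z_2>1/2$. At $(0,0,0)$ the unsatisfied set is $\{1,2\}$, so it is as large as it can ever be. Yet no move of these two players gives an $\epsilon$-equilibrium: satisfying player 2 requires $z_2\ge3/4$, and then $r_3\ge3/8$.

The set can, however, be {\it exchanged}. At $(0,5/8,0)$, player 2 has moved far enough to disturb player 3, but not far enough to be satisfied. Together they can then jump to the equilibrium $(0,1,1)$.

\subsection{Accessible sets of players}

We now make such exchanges systematic. Fix an initial profile $x$. For a set $U$ of players, let
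$$
\Sigma_U=\{z\in X:\ z_i=x_i\hbox{ for all }i\notin U\}.
$$
We say that $U$ is {\it $\theta$-accessible} if there are sets $\emptyset=U_0,U_1,\ldots,U_\ell=U$ and profiles $y^l\in\Sigma_{U_l}$, $0\le l<\ell$, such that
\begin{equation}\label{eq:access}
r_i(y^l)\ge\theta\qquad\hbox{for all }i\in U_l\cup U_{l+1}.
\end{equation}
We allow $\ell=0$, so the empty set is always accessible.

\begin{lemma}\label{lem:short}
If $U$ is $\theta$-accessible and $y\in\Sigma_U$, there is a path from $x$ to $y$ with at most $2^n-1$ moves, in which every mover has regret at least $\theta$.
\end{lemma}

To find a useful accessible set, think of a level $v$ that starts above all regrets and is lowered towards $\theta$. A player stays at $x_i$ as long as its regret there is at most $v$. Otherwise it moves towards a best response, but only until its regret equals $v$. Every player away from its initial strategy is thus unsatisfied, and players enter or leave this group only at profiles where (\ref{eq:access}) holds. The level may have to go back up along the way. The next lemma states that it nevertheless reaches $\theta$.

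\begin{lemma}\label{lem:key}
Under (A$_\theta$), there is a $\theta$-accessible set $U$ such that $\Sigma_U$ contains a $\theta$-equilibrium.
\end{lemma}

\section{Known regrets: Satisficing Paths}

We can now answer the question under its first reading.

\begin{theorem}\label{th:path}
Let $\epsilon\ge0$, and assume (A$_\theta$) for every $\theta>\epsilon$. From every profile, there is an $\epsilon$-satisficing path with at most $2^n-1$ moves that ends at an $\epsilon$-equilibrium. In particular, this holds for every $\epsilon\ge0$ in every finite game, every concave game and every discounted stochastic game.
\end{theorem}

The bound on the number of moves does not involve $\epsilon$, the payoffs, or the numbers of actions and states.

Theorem \ref{th:path} is not enough for a learning rule. Its movers may have regrets barely above $\epsilon$ and its endpoint may have regrets equal to $\epsilon$, and no statistical test separates the two. Since there are only $2^n$ sets of players, however, a gap can always be found.

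\begin{theorem}\label{th:gap}
Let $\theta_0>\theta_1>\cdots>\theta_{2^n}>0$, and assume (A$_\theta$) for $\theta=\theta_{2^n}$. From every profile, there are an index $k<2^n$ and a path with at most $2^n-1$ moves, such that every mover has regret at least $\theta_k$ and the endpoint is a $\theta_{k+1}$-equilibrium.
\end{theorem}

We do not control $k$, which depends on the game and on the initial profile. We are free to choose the levels, and the next section spaces them so that any of the gaps will do.

\section{Estimated regrets: Regret Testing}

In this section the game is finite, with $|A_i|\le m$ and payoffs in $[0,1]$. We first recall the rule of \cite{FY06}, and then study its convergence.

\subsection{The algorithm}

Time is divided into days of $s$ periods, and the game is played once per period. Player $i$ has a tolerance $\tau_i$, an experimentation rate $\lambda_i$ and a grid size $h_i$. A {\it hat} is a mixed strategy whose probabilities are multiples of $1/h_i$. The player also has a fixed distribution on its hats, under which each hat has probability at least $\gamma>0$. All random choices are independent.

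\begin{separation}
{\bf Regret testing.} (Executed by player $i$ on each day)
\begin{itemize}
\item[] Input: the current hat $x_i$.
\item[1.] In each period, with probability $\lambda_i$, {\it experiment} by playing a uniformly random action. Otherwise play an action drawn from $x_i$.
\item[2.] Let $\hat\alpha_i$ be the average payoff over the periods without an experiment. For $a\in A_i$, let $\hat\alpha_{i,a}$ be the average payoff over the experiments with action $a$.
\item[3.] The test {\it fails} if all these samples are nonempty and $\hat r_i:=\max_a\hat\alpha_{i,a}-\hat\alpha_i>\tau_i$.
\item[4.] If the test fails, draw a hat for the next day from the fixed distribution. Otherwise keep $x_i$.
\end{itemize}
\end{separation}

The hat profiles $x(t)$ on days $t=0,1,\ldots$ form a finite Markov chain. The actual {\it behaviour} of player $i$ is the mixed strategy $\tilde x_i$ that follows $x_i$ with probability $1-\lambda_i$ and is uniform otherwise. The test estimates the regret of the hat against the behaviour of the others. We measure this regret in units of the tolerance:
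$$
\rho_i(x)=\frac{1}{\tau_i}\Big(\max_{a\in A_i}u_i(a,\tilde x_{-i})-u_i(x_i,\tilde x_{-i})\Big).
$$

\subsection{Convergence}

Fix $\epsilon\in(0,1]$ and $\tau,\lambda>0$. We make one assumption on the parameters.
\begin{itemize}
\item[(P)] For every $i$, $\tau\le\tau_i\le\epsilon/3$ and $\lambda\le\lambda_i\le\epsilon/3$.
\end{itemize}

\begin{theorem}\label{th:rt}
There are thresholds $h_0=h_0(n,m,\tau,\lambda)$, $s_0=s_0(n,m,\tau,\lambda,\gamma,\epsilon)$ and $T_0=T_0(n,m,\tau,\lambda,\gamma,\epsilon,s)$ with the following property. Assume (P), $h_i\ge h_0$ for all $i$, and $s\ge s_0$. Then in every game and from all initial hats:
\begin{itemize}
\item[(i)] for $T\ge T_0$, the expected fraction of the first $T$ days on which $\tilde x(t)$ is not an $\epsilon$-equilibrium is at most $\epsilon/2$;
\item[(ii)] for all sufficiently large $t$, $\tilde x(t)$ is an $\epsilon$-equilibrium with probability at least $1-\epsilon$.
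\end{itemize}
\end{theorem}

Statement (ii) extends the two-player theorem of \cite{FY06} to any number of players. None of the thresholds depends on the payoffs, so the same parameters serve all games of a given size.

The proof rests on three lemmas. The first says that the test is accurate away from the tolerance. Let $c=\lambda\tau^2/(4m)$.

\begin{lemma}\label{lem:acc}
Let $0<w\le1$. If $\rho_i(x)\le1-w$, player $i$ fails its test with probability at most $4me^{-cw^2s}$. If $\rho_i(x)\ge1+w$, it fails with probability at least $1-4me^{-cw^2s}$.
\end{lemma}

We shall place all the levels of Theorem \ref{th:gap} just {\it below} the tolerance, so that the endpoint of the path is rarely left. The movers may then be satisfied, and they must all fail by mistake on the same day. Their tests use the same play and are not independent. Each player, however, is alone in knowing which of its actions were experiments, and this private randomness is enough. Call a hat {\it spread} if it gives every action probability at least $\tau/(8m)$.

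\begin{lemma}\label{lem:joint}
Let $0<w\le\tau/(16m)$. Let $U$ be a set of players who have spread hats and satisfy $\rho_i(x)\ge1-w$. The probability that all of them fail on the same day is at least
$$
\big(1-4nm\,e^{-cw^2s}\big)\,e^{-2nmws/\lambda}.
$$
\end{lemma}

A margin $w$ thus costs an exponent of order $ws$ along the path, while a margin $w'$ at the endpoint gains an exponent of order $w'^2s$. We space the levels accordingly. Let
$$
N=(n+1)2^n,\qquad \Lambda=\frac{4nm}{\lambda},\qquad w_N=\frac{\tau}{32m},\qquad w_k=\frac{c\,w_{k+1}^2}{8N\Lambda}\quad(0\le k<N),
$$
and set $h_0=nm/(\tau w_0)$.

\begin{lemma}\label{lem:trap}
Assume that $h_i\ge h_0$ for all $i$ and that $4nm\,e^{-cw_0^2s}\le1/3$. From every hat profile, there are an index $k<N$ and a path of hat profiles with at most $N$ moves, ending at some $y$, such that:
\begin{itemize}
\item[(a)] each move has transition probability at least $\frac12\gamma^ne^{-\Lambda w_ks}$;
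\item[(b)] at $y$, each player fails with probability at most $4me^{-2N\Lambda w_ks}$;
\item[(c)] $\tilde y$ is an $\epsilon$-equilibrium.
\end{itemize}
\end{lemma}

Following the whole path is therefore exponentially more likely than leaving its endpoint on a given day. Theorem \ref{th:rt} follows by counting entries and exits.

\section{Conclusion}

Satisficing with a positive tolerance leads to equilibrium for any number of players. Satisficing paths exist in all finite, concave and discounted stochastic games, and regret testing converges in all finite games. Neither generic payoffs nor additional state variables are needed: it is enough that the unsatisfied players may stay unsatisfied while they disturb the others.

Our results concern convergence and not its speed. The threshold $h_0$ above is triply exponential in $n$, and we have not tried to reduce it, although some exponential dependence of the learning time on $n$ is to be expected \cite{HMa10}. We do not know whether the shortest satisficing paths can be exponentially long. We have also not analysed a payoff-based rule for stochastic games, where Theorem \ref{th:gap} applies but an analogue of Lemma \ref{lem:joint} is needed.

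\appendix

\section*{Proof of Lemma \ref{lem:classes}}

Finite games are concave, so there are two cases. In both, $\zeta>0$ is a small constant.

{\it Concave games.} The regrets are continuous by Berge's maximum theorem. Let $b_i(z_{-i})$ maximize the strictly concave function $y\mapsto u_i(y,z_{-i})-\zeta\|y\|^2$ on $X_i$. The maximizer is unique, hence continuous in $z_{-i}$ by the same theorem. Its regret is at most $\zeta\max_{y\in X_i}\|y\|^2$, which is below $\theta$ for small $\zeta$.

{\it Stochastic games.} The vector $V_i(\cdot\,;z)$ solves an invertible linear system whose coefficients are continuous in $z$. So $V_i$ and $r_i$ are continuous. Given $z_{-i}$, player $i$ faces a finite discounted Markov decision problem, whose optimal values $V^*(\sigma)$ and optimal action values $Q^*(\sigma,a)$ are continuous in $z_{-i}$.

Let $b_i(z_{-i})$ be the policy $b$ with $b(a|\sigma)$ proportional to $\exp(Q^*(\sigma,a)/\zeta)$. It is continuous in $z_{-i}$. Let $m$ bound the number of actions, and let $H$ denote entropy. Then
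$$
\sum_ab(a|\sigma)Q^*(\sigma,a)=\zeta\ln\sum_ae^{Q^*(\sigma,a)/\zeta}-\zeta H(b(\cdot|\sigma))\ge V^*(\sigma)-\zeta\ln m .
$$
If $V^b$ is the value of $b$, it follows that $\|V^*-V^b\|_\infty\le\zeta\ln m+\beta_i\|V^*-V^b\|_\infty$. The regret of $b$ is thus at most $\zeta\ln m/(1-\beta_i)$, which is below $\theta$ for small $\zeta$. \ep

\section*{Proof of Lemma \ref{lem:short}}

Take a shortest sequence $U_0,\ldots,U_\ell$ as in the definition. Its sets are distinct, since the part between two equal sets could be deleted. Hence $\ell\le2^n-1$.

Set $y^\ell=y$. We have $y^0\in\Sigma_\emptyset=\{x\}$. For $l<\ell$, both $y^l$ and $y^{l+1}$ agree with $x$ outside $U_l\cup U_{l+1}$. Every mover at $y^l$ therefore belongs to this set, and has regret at least $\theta$ by (\ref{eq:access}). \ep

\section*{Proof of Lemma \ref{lem:key}}

Choose $\Theta>\theta$ strictly larger than all regrets, and let $K=[\theta,\Theta]\times X\times[0,1]^n$. This set is compact and convex. For $(v,z,\omega)\in K$, define $F(v,z,\omega)=(z',\omega')$ by
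$$
z_i'=(1-\omega_i)x_i+\omega_i\,b_i(z_{-i}),\qquad
\omega_i'=\min\{1,\max\{0,\ \omega_i+r_i(z)-v\}\}.
$$
The map $F:K\to X\times[0,1]^n$ is continuous. Let $Z$ be the closed set of points of $K$ at which $F(v,z,\omega)=(z,\omega)$.

{\it Step 1: the points of $Z$.} Let $(v,z,\omega)\in Z$, and fix a player $i$.
\begin{itemize}
\item We have $r_i(z)\le v$. Otherwise $\omega_i'=\omega_i$ forces $\omega_i=1$. Then $z_i=b_i(z_{-i})$, so $r_i(z)<\theta\le v$, a contradiction.
\item If $\omega_i>0$, then $r_i(z)=v$, because $r_i(z)<v$ would give $\omega_i'<\omega_i$.
\item If $\omega_i=0$, then $z_i=x_i$.
\end{itemize}
For a set $U$ of players, define the closed set
$$
Z_U=\{(v,z,\omega)\in Z:\ z\in\Sigma_U,\ \ r_i(z)=v\hbox{ for all }i\in U\}.
$$
Each point of $Z$ lies in $Z_U$ for $U=\{i:\omega_i>0\}$. A point of $Z$ with $v=\Theta$ has $\omega=0$, so it lies in $Z_\emptyset$.

{\it Step 2: separation.} Let $Z^+$ be the union of the $Z_U$ over the $\theta$-accessible sets $U$, and let $Z^-$ be the union over the other sets. Both are closed, and $Z=Z^+\cup Z^-$.

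They are disjoint. Indeed, suppose that $U$ is $\theta$-accessible and $(v,z,\omega)\in Z_U\cap Z_{U'}$. Then $z\in\Sigma_U$, and $r_i(z)=v\ge\theta$ for all $i\in U\cup U'$. Appending $U'$ to a sequence leading to $U$ shows that $U'$ is $\theta$-accessible.

By Urysohn's lemma, there is a continuous $\varphi:K\to[\theta,\Theta]$ with $\varphi=\theta$ on $Z^+$ and $\varphi=\Theta$ on $Z^-$.

{\it Step 3: a fixed point.} By Brouwer's theorem, the continuous map $(\varphi,F):K\to K$ has a fixed point $(v,z,\omega)$. This point belongs to $Z$. If it were in $Z^-$, we would have $v=\Theta$, so it would lie in $Z_\emptyset\subset Z^+$, which is impossible. It is therefore in $Z^+$, and $v=\theta$. Thus $z\in\Sigma_U$ for a $\theta$-accessible $U$, and $r_i(z)\le\theta$ for all $i$ by Step 1. \ep

\section*{Proof of Theorem \ref{th:path}}

Take a sequence $\theta_j>\epsilon$ that decreases to $\epsilon$. Lemma \ref{lem:key} gives $\theta_j$-accessible sets $U_j$ and $\theta_j$-equilibria $z^j\in\Sigma_{U_j}$. Passing to a subsequence, we may assume that $U_j=U$ for all $j$ and that $z^j\to z$.

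Then $z\in\Sigma_U$, and $z$ is an $\epsilon$-equilibrium by continuity. The set $U$ is $\theta_1$-accessible and $\theta_1>\epsilon$. The path from $x$ to $z$ given by Lemma \ref{lem:short} is thus $\epsilon$-satisficing. The last assertion follows from Lemma \ref{lem:classes}. \ep

\section*{Proof of Theorem \ref{th:gap}}

Let ${\cal A}_k$ be the family of $\theta_k$-accessible sets. We have ${\cal A}_0\subset{\cal A}_1\subset\cdots\subset{\cal A}_{2^n}$, and each family has between $1$ and $2^n$ members. So ${\cal A}_k={\cal A}_{k+1}$ for some $k<2^n$.

Assumption (A$_\theta$) remains true when $\theta$ increases. Lemma \ref{lem:key} therefore gives a set $U\in{\cal A}_{k+1}$ and a $\theta_{k+1}$-equilibrium in $\Sigma_U$. Since $U\in{\cal A}_k$, Lemma \ref{lem:short} with $\theta=\theta_k$ gives the path. \ep

\section*{Proof of Lemma \ref{lem:acc}}

We prove a slightly more general statement, which is used again below. In a given period, let $a_j$ be the action of player $j$, and let $\phi_j=1$ if it experiments and $\phi_j=0$ otherwise. Suppose that:
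\begin{itemize}
\item the periods are i.i.d., the pairs $(a_j,\phi_j)$ are independent across players, and $a_j$ has law $\tilde x_j$;
\item a period belongs to each of the $|A_i|+1$ samples of player $i$ with probability at least $\lambda/m$;
\item given $\phi_i=0$, the action $a_i$ has law $y_i$.
\end{itemize}
We claim that, with probability at least $1-4me^{-cw^2s}$, all samples of player $i$ are nonempty and
\begin{equation}\label{eq:est}
|\hat r_i-\tau_i\rho_i(y_i,x_{-i})|<\tau w .
\end{equation}

Fix one sample. Its size $S$ is binomial with parameters $s$ and $\pi\ge\lambda/m$. Given the set of periods in the sample, its payoffs are i.i.d.\ in $[0,1]$. Their mean is $u_i(a,\tilde x_{-i})$ for the experiments with action $a$, and $u_i(y_i,\tilde x_{-i})$ for the periods without an experiment.

Let $d=\tau w/2$. By Hoeffding's inequality, the probability that the sample is empty, or that its average differs from its mean by $d$ or more, is at most
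$$
2\,\mathbb{E}\big[e^{-2d^2S}\big]=2\big(1-\pi(1-e^{-2d^2})\big)^s\le2e^{-\pi d^2s}\le2e^{-cw^2s}.
$$
Here we used $1-e^{-\xi}\ge\xi/2$ for $\xi\in[0,1]$. A union bound over at most $2m$ samples proves the claim.

Under regret testing, the three conditions hold with $y_i=x_i$. Since $\tau\le\tau_i$, both assertions of the lemma follow from (\ref{eq:est}). \ep

\section*{Proof of Lemma \ref{lem:joint}}

The pair $(a_i,\phi_i)$ has law $\mu_i(a,0)=(1-\lambda_i)x_i(a)$, $\mu_i(a,1)=\lambda_i/|A_i|$. For $i\in U$, let $a_i^*$ be a pure best response to $\tilde x_{-i}$. Define $\mu_i'$ from $\mu_i$ by moving mass $2w(1-\lambda_i)$ from $(a_i^*,0)$ to $(a_i^*,1)$. This is possible because $x_i(a_i^*)\ge\tau/(8m)\ge2w$. For $i\notin U$, let $\mu_i'=\mu_i$. Let $\mathbb{P}'$ be the law of a day on which the pairs are drawn independently from the $\mu_i'$.

Under $\mathbb{P}'$, each action $a_j$ still has law $\tilde x_j$. The experimental samples have probabilities at least $\lambda/m$, and a period is without an experiment with probability at least $(2/3)(1-2w)\ge\lambda/m$.

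For $i\in U$, the law $y_i$ of $a_i$ given $\phi_i=0$ is such that $x_i$ is the mixture of $y_i$ and $a_i^*$ with weights $1-2w$ and $2w$. The function $\rho_i$ is affine in the strategy of player $i$ and vanishes at $a_i^*$. Hence
$$
\rho_i(y_i,x_{-i})=\frac{\rho_i(x)}{1-2w}\ge\frac{1-w}{1-2w}\ge1+w .
$$
By (\ref{eq:est}) and a union bound, the event $E$ that all players of $U$ fail has $\mathbb{P}'[E]\ge1-4nm\,e^{-cw^2s}$.

Finally, $\mu_i'\le(1+2wm/\lambda)\mu_i$ pointwise. A day consists of $ns$ independent pairs, so $\mathbb{P}'[E]\le e^{2nmws/\lambda}\,\mathbb{P}[E]$. \ep

\section*{Proof of Lemma \ref{lem:trap}}

We begin with three observations.

{\it Transitions.} Let $z,z'$ be hat profiles. The probability of going from $z$ to $z'$ is at least $\gamma^n$ times the probability that, at $z$, all players with $z_i'\ne z_i$ fail. Indeed, on this event it is enough that every player who fails draws $z_i'$.

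{\it Rounding.} Let $\kappa_i=\lceil h_i\tau/(8m)\rceil/h_i$. Since $h_i\ge8m/\tau$, we have $\kappa_i\le\tau/(4m)$. Let $X_i^\circ$ be the compact convex set of mixed strategies that give every action probability at least $\kappa_i$. The spread hats are exactly the hats in $X_i^\circ$.

Fix a map that rounds each point of $X_i^\circ$ to a spread hat, as follows. Round all coordinates down to multiples of $1/h_i$, and add $1/h_i$ to as many coordinates as needed. This map fixes the spread hats and moves a strategy by at most $m/h_i$ in $\ell_1$-norm. Payoffs lie in $[0,1]$, so $\tau_i|\rho_i(z)-\rho_i(z')|\le\sum_j\|z_j-z_j'\|_1$. Rounding a profile therefore changes each $\rho_i$ by at most $nm/(\tau h_0)=w_0$.

{\it Responses.} Let $b_i$ be a continuous response to $\tilde z_{-i}$ with regret below $\tau/4$, which exists by Lemma \ref{lem:classes}. Then $\kappa_i{\bf 1}+(1-|A_i|\kappa_i)b_i$, where ${\bf 1}=(1,\ldots,1)$, is a continuous response with values in $X_i^\circ$. Its regret is below $\tau/4+m\kappa_i\le\tau/2$. So (A$_{1/2}$) holds for the sets $X_i^\circ$ and the functions $\rho_i$, for any group of players and any fixed strategies of the others.

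\medskip
We build the path in stages $j=0,1,\ldots$ Write
$$
e_k=4me^{-cw_{k+1}^2s/4}=4me^{-2N\Lambda w_ks}.
$$
Note that $w_0\le w_k\le w_{k+1}/2$, so $e_k\le1/3$ by the assumption on $s$.

{\it Stage $j$: moving the spread players.} Let $M$ be the set of players whose current hats are spread. Fix the hats of the others. Apply Theorem \ref{th:gap} to the players in $M$, with strategy sets $X_i^\circ$, regrets $\rho_i$, and levels $1-w_k$ for $j2^n\le k\le j2^n+2^{|M|}$. All these levels exceed $1/2$. If $M$ is empty, take the path without moves and $k=j2^n$.

We obtain an index $k$ with $j2^n\le k<(j+1)2^n$ and a path with at most $2^n-1$ moves. Its movers have $\rho_i\ge1-w_k$, and at its endpoint all players in $M$ have $\rho_i\le1-w_{k+1}$. Round every profile of this path. The initial profile does not change, and no new mover appears.

The movers of the rounded path have spread hats and $\rho_i\ge1-2w_k$. By Lemma \ref{lem:joint} with $w=2w_k$, each move has probability at least
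\begin{equation}\label{eq:move}
\tfrac12\gamma^ne^{-\Lambda w_ks}.
\end{equation}
At the rounded endpoint $y$, the players in $M$ have $\rho_i(y)\le1-w_{k+1}/2$. By Lemma \ref{lem:acc}, each of them fails with probability at most $e_k$.

{\it Stage $j$: the other players.} If every player outside $M$ also fails at $y$ with probability at most $e_k$, we stop. Otherwise, take a player outside $M$ that fails with a larger probability. Add one move in which this player alone changes its hat, to a spread one. Since $cw_{k+1}/4\le1$, this move has probability at least
\begin{equation}\label{eq:promote}
\gamma^ne_k\ge\gamma^ne^{-w_{k+1}s}.
\end{equation}
Then go to stage $j+1$.

{\it Conclusion.} Each new stage has one more spread player, so we stop in stage $n$ at the latest. The whole path has at most $(n+1)2^n=N$ moves.

Let $k$ be the index of the last stage. The index $k'$ of any earlier stage satisfies $k'+1\le k$. Since $\Lambda\ge1$, the bounds (\ref{eq:move}) and (\ref{eq:promote}) give (a). Property (b) is the stopping condition.

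For (c), a player with $\rho_i(y)\ge2$ would fail with probability at least $2/3$, by Lemma \ref{lem:acc} with $w=1$. This contradicts $e_k\le1/3$. So $\rho_i(y)<2$ for all $i$, and the regret of the behaviour $\tilde y_i$ against $\tilde y_{-i}$ is at most $2\tau_i+\lambda_i\le\epsilon$. \ep

\section*{Proof of Theorem \ref{th:rt}}

Let $s$ satisfy the assumption of Lemma \ref{lem:trap}. Call a hat profile $x$ {\it bad} if $\tilde x$ is not an $\epsilon$-equilibrium. Fix a bad $x$, and take the index $k$ and the path to $y$ given by that lemma. By (c), $y\ne x$. Cut the path at its first visit to $y$, and let $\ell\in\{1,\ldots,N\}$ be its number of moves.

By (a), the chain started at $x$ follows this path with probability at least
$$
p=(\gamma^n/2)^Ne^{-N\Lambda w_ks}.
$$
By (b), the chain at $y$ leaves it on a given day with probability at most
$$
q=4nm\,e^{-2N\Lambda w_ks}.
$$

Let $T\ge N$, and let $V_x$ be the expected number of days $t<T$ with $x(t)=x$. After each such day, with probability at least $p$, the chain enters $y$ from another state on day $t+\ell$. Different values of $t$ give different days of entry. Up to day $T+N$, the number of entries into $y$ exceeds the number of exits by at most one. Hence $pV_x\le1+(T+N)q$. Using $w_0\le w_k\le1$, we get
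$$
\frac{V_x}{T}\le\frac1{pT}+\frac{2q}{p}
\le\Big(\frac{2}{\gamma^n}\Big)^N\Big(\frac{e^{N\Lambda s}}{T}+8nm\,e^{-N\Lambda w_0s}\Big).
$$

Each player has at most $1/\gamma$ hats, so there are at most $\gamma^{-n}$ bad profiles. The expected fraction of bad days among the first $T$ is therefore at most
$$
\gamma^{-n}\Big(\frac{2}{\gamma^n}\Big)^N\Big(\frac{e^{N\Lambda s}}{T}+8nm\,e^{-N\Lambda w_0s}\Big).
$$
This bound involves neither the payoffs nor the initial hats. Choose $s_0$ so that, for $s\ge s_0$, Lemma \ref{lem:trap} applies and the second term contributes at most $\epsilon/4$. Then choose $T_0\ge N$ so that the first term contributes at most $\epsilon/4$ for $T\ge T_0$. This proves (i).

Every state of the chain has a self-loop of probability at least $\gamma^n$. As the chain is finite, the law of $x(t)$ converges when $t\to\infty$. The probability that $x(t)$ is bad thus has a limit. This limit equals the limit of its time averages, which is at most $\epsilon/2$ by (i). This proves (ii). \ep

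\end{document}
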